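\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\newcommand{\BR}{\mathsf{BR}}
\newcommand{\R}{\mathbb{R}}

\title{A Complexity Dichotomy for Stackelberg Equilibria\\ in Extensive-Form Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finding an optimal commitment is easy in bimatrix games and $\mathsf{NP}$-hard in extensive-form games. We determine its complexity for \emph{every} pair of decision trees. Let $m$ be the dimension of the leader's strategy space, and let $V$ be the number of sets of at most $m$ terminal sequences that the follower can play together. We compute a strong Stackelberg equilibrium in time polynomial in $V$ and in the size of the game. Conversely, every pair of decision trees encodes \textsc{Subset Sum} with $\Omega(\log V)$ items. Under a nonuniform exponential time hypothesis, a class of pairs of trees is therefore tractable if and only if $V$ is polynomially bounded on it. In particular, the problem is polynomial against an arbitrary follower whenever the leader's size, or just the rank of the payoff matrices, is bounded. In that case we also compute in polynomial time the exact limits of perturbed equilibria used in quasi-perfect refinement. The algorithms rest on a bound, tight up to a polynomial for every tree, on the number of vertices of a low-dimensional image of the sequence-form polytope.
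\end{abstract}

\section{Introduction}

In a \emph{Stackelberg equilibrium (SE)}, a leader announces a mixed strategy that is optimal given that a follower will best respond to it. In a bimatrix game, an SE is found by solving one linear program (LP) for each pure strategy of the follower~\cite{CS06,SZ10}. In an \emph{extensive-form game}, the follower can have exponentially many pure strategies. Finding a \emph{strong} SE, in which ties are broken in the leader's favor, is then $\mathsf{NP}$-hard~\cite{LC10}, and so is finding any SE~\cite{FMKGS18}. The general exact methods use mixed-integer programming~\cite{BC15} or branch-and-bound~\cite{CBDLK16}.

Two restrictions on the players' decision problems are known to give polynomial time for all payoffs. One is that the follower has polynomially many pure strategies. The other is that the leader has a bounded number of actions and the follower learns a type and then acts \emph{once}, so that his best responses are governed by a hyperplane arrangement (see, e.g.,~\cite{PLHP25}). The second argument does not cover a follower who acts repeatedly, because his continuation values are only piecewise linear. Nor does a small leader help in general. Bilevel linear programming is $\mathsf{NP}$-complete with a single upper-level variable~\cite{SC25}, and one parameter can induce superpolynomially many shortest paths in a network~\cite{C83}. We know of no earlier polynomial algorithm for a leader with, say, ten actions who faces an arbitrary follower in a game tree.

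Refinements raise a further difficulty. Marchesi et al.~\cite{MFKGS19} approach quasi-perfection in Stackelberg games through limits of SEs of perturbed games. Their branch-and-bound algorithm handles one perturbation size at a time, and they leave open how to compute an exact limit.

\textbf{Our contributions.} We identify one combinatorial quantity that governs the complexity of commitment, up to a polynomial, for every pair of decision trees (Theorem~\ref{thm:main}). This yields a dichotomy (Corollary~\ref{cor:dich}), in the spirit of Grohe's structural classification of constraint satisfaction~\cite{G07}. Its tractable side contains both cases above and all games with a leader of bounded size. The algorithm is also polynomial for payoff matrices of bounded rank, and in that case it computes exact limits of perturbed equilibria (Theorem~\ref{thm:rank}).

The main tool is a bound on the number of vertices of a $d$-dimensional image of the sequence-form polytope (Theorem~\ref{thm:vertices}). Such an image is built from points by a formula of convex hulls and Minkowski sums. Hrube\v{s} and Yehudayoff~\cite{HY21} show that in the plane the number of vertices is at most the size of the formula. Related recursions give quasi-polynomial bounds for shortest paths with several parameters~\cite{GR19}. Our bound is polynomial in every fixed dimension and adapts to the shape of the tree. Its proof combines an inequality of Weibel~\cite{W12} and Brent's depth reduction~\cite{B74} with a decomposition of the set of pure strategies.

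\section{Preliminaries}

A \emph{Stackelberg extensive-form game (SEFG)} $\Gamma$ is a finite game with perfect recall between a leader $\ell$ (she) and a follower $f$ (he). Chance moves are allowed, all data are rational, and $|\Gamma|$ is the encoding length. We assume that each player has an information set and that each information set $I$ has $|A(I)|\ge2$ actions, since forced moves can be removed. Logarithms are in base $2$.

We use the \emph{sequence form}~\cite{S96}. Player $i$ has information sets $\mathcal I_i$ and sequences $\Sigma_i$, and $\sigma(I)$ is the sequence that leads to $I$. The polytope $R_i$ of realization plans consists of the vectors $p\ge0$ with $p(\emptyset)=1$ and $p(\sigma(I))=\sum_{a\in A(I)}p(\sigma(I)a)$ for all $I\in\mathcal I_i$. The payoffs of $x\in R_\ell$ and $y\in R_f$ are $u_i(x,y)=x^TU_iy$. Throughout,
\[
m=\dim R_\ell=\sum_{I\in\mathcal I_\ell}(|A(I)|-1),
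\]
so $|\Sigma_\ell|\le 2m+1\le3m$. We write $\BR(x)$ for the set of the follower's best responses to $x$.

\begin{definition}[\cite{FMKGS18,MFKGS19}]
A pair $(x,y)$ with $y\in\BR(x)$ is an \emph{SE} if, for every $x'\in R_\ell$, some $y'\in\BR(x')$ satisfies $u_\ell(x,y)\ge u_\ell(x',y')$. It is a \emph{strong SE (SSE)} if this holds for every $x'$ and every $y'\in\BR(x')$.
\end{definition}

A \emph{$\xi$-perturbation scheme}~\cite{MFKGS19} gives each sequence a polynomial $\xi_i(\epsilon,\sigma)$, positive on $(0,1]$, such that $\xi_i(\epsilon,\sigma a)/\xi_i(\epsilon,\sigma)\to0$ as $\epsilon\to0$. We normalize $\xi_i(\epsilon,\emptyset)=1$, and we give each polynomial by its full list of rational coefficients. The game $\Gamma(\epsilon)$ restricts player $i$ to $R_i(\epsilon)=\{p\in R_i:p\ge\xi_i(\epsilon)\}$. We work directly with limits, in behavioral strategies, of equilibria of $\Gamma(\epsilon)$. We do not use the axiomatic definition of quasi-perfection in~\cite{MFKGS19}.

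The \emph{decision tree} $T_i$ has the empty sequence as its root. The children of a sequence $\sigma$ are the information sets with $\sigma(I)=\sigma$, and the children of $I$ are the sequences $\sigma(I)a$. The leaves are the \emph{terminal sequences}.

In proofs we make this tree binary. We contract each sequence that has one child, and we replace each node with more than two children by a binary tree of nodes of the same kind. Internal nodes that come from information sets are \emph{choice nodes}, and those that come from sequences are \emph{sum nodes}. The parent of a leaf is always a choice node. A \emph{plan}, that is, a pure realization plan, makes the following nodes \emph{active}: the root, one child of each active choice node, and both children of each active sum node. The polytope $R_i$ is the convex hull of the plans.

Consider two nodes, neither an ancestor of the other. They are \emph{parallel} if their lowest common ancestor is a sum node, and \emph{exclusive} otherwise. No plan activates two exclusive nodes, and any pairwise parallel nodes are active together in some plan.

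The indicator that a node is active is a linear function of the indicators of the leaves: add the two children at a choice node, and take either child at a sum node. This applies to the root as well, so every affine function on $R_i$ is a linear function of the terminal coordinates. An affine map $\varphi:R_i\to\R^d$ therefore assigns a point to each leaf and sends a plan to the sum of the points of its active leaves. The image $\varphi(R_i)$ is obtained by evaluating the tree as a \emph{formula}: a choice node takes the convex hull of the union of its two inputs, and a sum node takes their Minkowski sum.

\section{Compatible Sets and the Dichotomy}

\begin{definition}
A set of terminal sequences of a decision tree $T$ is \emph{compatible} if some plan activates all of them. We let $V_d(T)$ be the number of compatible sets of size at most $d$, including the empty set.
\end{definition}

Subsets of compatible sets are compatible. Hence, if $T$ has $n$ leaves,
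\begin{equation}\label{eq:V}
V_d(T)\le(n+1)^d\qquad\text{and}\qquad V_{d+d'}(T)\le V_d(T)\,V_{d'}(T).
\end{equation}
A Bayesian player with $t$ types and $q$ actions has $V_d=\sum_{j\le d}\binom tj q^j$. A player with $K$ plans has $V_d\le K^2$ for all $d$. Indeed, a plan with $h$ active leaves yields $2^h$ plans by switching at their parents, so its leaves have at most $K$ subsets.

We can now state the main result. Part (i) is proved in Section~\ref{sec:alg} and part (ii) in Section~\ref{sec:hard}. Recall that \textsc{Subset Sum} asks whether a list of positive integers has a sublist whose sum is a given integer $W\ge1$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[(i)]
\item An SSE of an SEFG $\Gamma$ can be computed in time polynomial in $|\Gamma|$ and $V_m(T_f)$.
\item Given any decision trees $T_\ell,T_f$ and a \textsc{Subset Sum} instance with target $W$ and at most $\frac1{160}\log V_m(T_f)-1$ items, one can construct in polynomial time an SEFG with exactly these decision trees such that every SE gives the leader $W$ if the instance is solvable, and at most $W-1$ otherwise.
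\end{enumerate}
\end{theorem}

A class of trees can be sparse or undecidable, so the dichotomy uses a nonuniform version of the exponential time hypothesis (ETH)~\cite{IPZ01}. By \emph{nonuniform ETH} we mean that there is $\delta>0$ such that, for all sufficiently large $t$, deciding satisfiability of $3$-CNF formulas with $t$ clauses requires circuits of size $2^{\delta t}$.

\begin{corollary}\label{cor:dich}
Assume nonuniform ETH, and let $\mathcal C$ be any class of pairs $(T_\ell,T_f)$. The following are equivalent for SEFGs whose decision trees form a pair in $\mathcal C$:
\begin{enumerate}[(a)]
\item an SSE can be computed in polynomial time;
\item some SE can be computed in polynomial time;
\item $V_m(T_f)$ is bounded on $\mathcal C$ by a polynomial in $|T_\ell|+|T_f|$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main}(i) shows that (c) implies (a), and (a) implies (b). Suppose that (b) holds and (c) fails. Then $\mathcal C$ contains pairs of sizes $N$ along which $\log V_m(T_f)/\log N\to\infty$. The standard reduction turns a formula with $t$ clauses into a \textsc{Subset Sum} instance with $O(t)$ items of $O(t)$ bits. Take $t=\lfloor c\log V_m(T_f)\rfloor$ for a small constant $c>0$, and hardwire the trees into the construction of Theorem~\ref{thm:main}(ii). This gives circuits of size $(Nt)^{O(1)}=2^{o(t)}$ for infinitely many $t$.
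\end{proof}

For fixed $m$, the running time in Theorem~\ref{thm:main}(i) is $|\Gamma|^{O(m)}$. Ordinary ETH already forces an exponent $\Omega(m)$: apply part (ii) to a follower with $m$ types and $2^{\lceil Ct/m\rceil}$ actions, for a large constant $C$.

The algorithm needs only low rank, which a large leader may also have. For example, suppose that both players solve arbitrary private decision problems, with independent chance moves, and that each affects the other only through one of $k$ final decisions. Then both matrices can be taken to have rank at most $k$.

\begin{theorem}\label{thm:rank}
Let $r\ge1$ be an upper bound on $\rank U_f$ (respectively, on $\rank U_\ell+\rank U_f$).
\begin{enumerate}[(i)]
\item An SE (respectively, an SSE) can be computed in time polynomial in $|\Gamma|$ and $V_r(T_f)$, and thus in time $|\Gamma|^{O(r)}$.
\item Let a $\xi$-perturbation scheme also be given, with total input length $N$. In time $N^{O(r)}$ one can compute $\epsilon_0>0$ and vectors of polynomials $x(\epsilon),y(\epsilon)$ that form an SE (respectively, an SSE) of $\Gamma(\epsilon)$ for all $\epsilon\in(0,\epsilon_0]$, together with their exact limit in behavioral strategies.
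\end{enumerate}
\end{theorem}

\section{Images of the Sequence Form Have Few Vertices}

\begin{theorem}\label{thm:vertices}
Let $T$ be a decision tree with realization polytope $R$, and let $\varphi:R\to\R^d$ be affine, $d\ge1$. Then $\varphi(R)$ has at most $2V_d(T)^{50}$ vertices. For rational $\varphi$, a list with one plan for each vertex can be computed in time polynomial in $V_d(T)$ and the input length.
\end{theorem}

We begin with two lemmas. Let $v(P)$ be the number of vertices of a polytope $P$. The first lemma is a variant of an inequality of Weibel~\cite{W12}, which he states for summands in general orientations. We include a proof that needs no such assumption.

\begin{lemma}\label{lem:sum}
For nonempty polytopes $P_1,\dots,P_t\subseteq\R^d$,
\[
v(P_1+\dots+P_t)\le\sum_{S\subseteq\{1,\dots,t\},\ |S|\le d}v\Big(\sum_{i\in S}P_i\Big),
\]
where the empty sum is a point.
\end{lemma}

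\begin{proof}
A vertex $p$ of the sum decomposes uniquely as $\sum_ip_i$ with $p_i\in P_i$, and some linear function has $p_i$ as its unique maximizer in $P_i$ for every $i$. By scaling, the following system in $c\in\R^d$ is feasible:
\[
c\cdot(p_i-q)\ge1\qquad\text{for all $i$ and all vertices $q\ne p_i$ of $P_i$.}
\]
Let $c^*$ be its solution of minimum Euclidean norm. By the optimality conditions, $c^*$ is a nonnegative combination of the normals of tight constraints. By Carath\'eodory's theorem for cones, $d$ of them suffice. Let $S$ be the set of their indices $i$.

The same optimality conditions show that $c^*$ is the minimum-norm solution of the subsystem with $i\in S$. So $c^*$ is determined by $S$ and the vertex $\sum_{i\in S}p_i$ of $\sum_{i\in S}P_i$. Since $c^*$ determines $p$, the inequality follows.
\end{proof}

\begin{lemma}\label{lem:small}
A Minkowski sum of at most $d$ polytopes in $\R^d$, each given by a formula with at most $k$ leaves, has at most $k^{12d}$ vertices.
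\end{lemma}

\begin{proof}
We first apply Brent's depth reduction~\cite{B74}. A formula with $k\ge2$ leaves has a node $g$ with between $k/3$ and $2k/3$ leaves beneath it. Let $P_g$ be its polytope. Minkowski addition distributes over convex hull, so the formula equals $\conv((P'+P_g)\cup P'')$. Here $P'$ is the sum of the side inputs at the sum nodes above $g$, and $P''$ is the formula with $g$ replaced by the empty set. Absent terms are omitted. Each of $P',P_g,P''$ has a formula with at most $2k/3$ leaves. Recursively, we obtain an equivalent formula of depth at most $2\log_{3/2}k\le4\log k$.

Let $M(D)$ be the largest number of vertices of a sum of at most $d$ polytopes given by formulas of depth at most $D$. Then $M(0)=1$. For $D\ge1$, expand the top node of each summand that is not a point. The sum becomes the convex hull of at most $2^d$ sums, each with at most $2d$ summands of depth at most $D-1$. By Lemma~\ref{lem:sum}, each of these sums has at most $4^dM(D-1)$ vertices. Hence $M(D)\le8^{dD}$, and $D\le4\log k$ gives the result.
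\end{proof}

Lemma~\ref{lem:small} already gives the bound $n^{O(d)}$ for a tree with $n$ leaves. This can be exponentially larger than $V_d(T)$. To close the gap, we cover the image by a small number of sums of small formulas.

\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
Let $V=V_d(T)$. If no compatible set has size $d$, there are at most $V$ plans and the bound holds. Otherwise $V\ge2^d$. Let $k=\lceil2V^{1/d}\rceil$, so that $2k\le V^{4/d}$. By~\eqref{eq:V}, there are at most $V^{\lceil j/d\rceil}\le V^{1+j/d}$ compatible sets of size $j$. Therefore
\begin{equation}\label{eq:weight}
\sum_{S\text{ compatible}}k^{-|S|}\le\sum_{j\ge0}V2^{-j}=2V.
\end{equation}

\emph{Marking.} Process the nodes from the leaves up. A leaf beneath $g$ is \emph{free for $g$} if it lies beneath no marked proper descendant of $g$. Mark $g$ if it has at least $k$ free leaves. Every node has fewer than $2k$ free leaves, because each child contributes fewer than $k$. Distinct marked nodes have disjoint sets of free leaves.

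The \emph{signature} of a plan is the set $B$ of active marked nodes that have no active marked proper descendant. These nodes are pairwise parallel. Choosing one free leaf for each of them gives at least $k^{|B|}$ compatible sets of size $|B|$, and each such set determines $B$. Every signature thus contributes at least $1$ to the sum in~\eqref{eq:weight}, so there are at most $2V$ signatures.

\emph{Plans with one signature.} Fix a signature $B$, and let $Y$ be the set of proper ancestors of its members. Every plan with signature $B$ activates $Y$, and its choices at the nodes of $Y$ are determined by $B$. Let $G$ be the set of active nodes outside $Y$ whose parent is in $Y$. If $Y$ is empty, let $G$ consist of the root. The set $G$ depends only on $B$, its members are pairwise parallel, and every active leaf lies at or beneath exactly one of them.

No marked proper descendant of a node $g\in G$ is active, since otherwise $g$ would belong to $Y$. Let $Q_g$ be the polytope of the formula at $g$ with its marked proper descendants replaced by the empty set. It is nonempty and has a formula with fewer than $2k$ leaves. The polytope $Q_B=\sum_{g\in G}Q_g$ lies in $\varphi(R)$ and contains the image of every plan with signature $B$. Hence every vertex of $\varphi(R)$ is a vertex of some $Q_B$.

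Choosing one leaf at or beneath each member of $G$ gives a compatible set. So $G$ has at most $V$ subsets of size at most $d$. Lemmas~\ref{lem:sum} and~\ref{lem:small} now give
\[
v(Q_B)\le V(2k)^{12d}\le V^{49},
\]
and summing over signatures gives $v(\varphi(R))\le2V^{50}$.

\emph{Listing.} We compute the vertices at every node from the leaves up, as in incremental pruning for partially observable decision processes~\cite{CLZ97}. At a choice node, take the union of the two lists. At a sum node, take all pairwise sums. Remove duplicates, and use an LP to discard each point that lies in the convex hull of the others. Store a partial plan with each point. The count above applies to every subformula, and a subformula has at most $V$ compatible sets of size at most $d$. So every pruned list has at most $2V^{50}$ entries. Each entry is a sum of points of distinct leaves and has polynomial bit length.
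\end{proof}

\section{Algorithm}\label{sec:alg}

The algorithm lists plans of the follower by Theorem~\ref{thm:vertices} and then applies the multiple-LP method of~\cite{CS06,SZ10} to the list. We use $\varphi(y)=U_fy$ for SEs and $\varphi(y)=(U_\ell y,U_fy)$ for SSEs. After dependent coordinates are deleted, $\varphi$ maps into a space of dimension at most $r$.

\begin{proof}[Proof of Theorems~\ref{thm:main}(i) and~\ref{thm:rank}(i)]
Let $L$ be the list of plans for $\varphi(R_f)$. For every $x$, the follower's payoff is a linear function of $\varphi(y)$, so $L$ contains a best response to $x$. In the SSE case, the leader's payoff is also linear in $\varphi(y)$. Maximizing first $u_f$ and then $u_\ell$ selects a face of $\varphi(R_f)$, so $L$ contains a best response that is best for the leader.

For each $y\in L$, solve
\[
\max\ x^TU_\ell y\quad\text{subject to}\quad x\in R_\ell,\qquad x^TU_f(y-y')\ge0\quad\text{for all }y'\in L.
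\]
The last constraints say exactly that $y\in\BR(x)$. By the previous paragraph, the best pair found is an SE (respectively, an SSE). This proves Theorem~\ref{thm:rank}(i). For Theorem~\ref{thm:main}(i), take $r=6m\ge2|\Sigma_\ell|$ and use $V_{6m}\le V_m^6$.
\end{proof}

To handle trembles, we show that the perturbed follower is described by another decision tree. For $I\in\mathcal I_f$, let $P_I\subseteq\R^{\Sigma_f}$ be the polytope of realization plans of the subtree rooted at $I$, with total mass $1$ on the actions of $I$ and zeros outside the subtree. Let
\[
\omega_I(\epsilon)=\xi_f(\epsilon,\sigma(I))-\sum_{a\in A(I)}\xi_f(\epsilon,\sigma(I)a),
\]
which is positive for small $\epsilon$. Proofs missing from this section are given in the Appendix.

\begin{lemma}\label{lem:pert}
If all $\omega_I(\epsilon)$ are positive, then $R_f(\epsilon)=\xi_f(\epsilon)+\sum_{I\in\mathcal I_f}\omega_I(\epsilon)P_I$.
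\end{lemma}

The same identity holds for the leader, so $R_\ell(\epsilon)$ is nonempty for small $\epsilon$. The last step of the next proof, which replaces the limit by one small value of $\epsilon$, follows the method used for Nash refinements~\cite{MS10,FGS18}.

\begin{proof}[Proof of Theorem~\ref{thm:rank}(ii)]
Let $T^*$ be the decision tree whose root has as children disjoint copies of all the subtrees rooted at information sets of $T_f$. If $T_f$ has $n$ leaves, then $T^*$ has at most $n^2$. A plan of $T^*$ is a tuple $s=(p_I)_I$ of plans $p_I\in P_I$. Apply Theorem~\ref{thm:vertices} to the map $s\mapsto\varphi(\sum_Ip_I)$. In time $N^{O(r)}$ this gives a list $L$ that does not depend on $\epsilon$. For $s\in L$, let
\[
y_s(\epsilon)=\xi_f(\epsilon)+\sum_I\omega_I(\epsilon)p_I.
\]

A linear function is maximized on a positively weighted Minkowski sum exactly by maximizing it on each summand. With Lemma~\ref{lem:pert}, this has two consequences for small $\epsilon$. First, every vertex of $\varphi(R_f(\epsilon))$ equals $\varphi(y_s(\epsilon))$ for some $s\in L$. Second, $y_s(\epsilon)$ is a best response to $x$ in $\Gamma(\epsilon)$ if and only if
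\begin{equation}\label{eq:br}
x^TU_f\sum_I(p_I-p'_I)\ge0\qquad\text{for all }(p'_I)_I\in L.
\end{equation}
As in the previous proof, we obtain an SE (respectively, an SSE) of $\Gamma(\epsilon)$ by maximizing $x^TU_\ell y_s(\epsilon)$ over $s\in L$ and $x\in R_\ell(\epsilon)$ subject to~\eqref{eq:br}.

For each $s$, this is a bounded LP whose constraint matrix does not depend on $\epsilon$. A basis $\beta$, that is, a set of $|\Sigma_\ell|$ linearly independent constraints, therefore has a basic solution $x_{s,\beta}(\epsilon)$ that is a vector of polynomials. Consider the weights $\omega_I$, the slacks of all constraints at all basic solutions, and the differences between the objective values of any two pairs $(s,\beta)$. These are polynomials in $\epsilon$. By Cramer's rule, their nonzero coefficients have absolute values between $2^{-\lambda}$ and $2^{\lambda}$, where $\lambda$ is a fixed polynomial in $N$.

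On $(0,\epsilon_0]$ with $\epsilon_0=2^{-2\lambda-2}$, each of these polynomials is identically zero or has the sign of its lowest-order coefficient. Solve the LPs at $\epsilon_0$, and take a best pair $(s,\beta)$. It remains feasible and optimal on all of $(0,\epsilon_0]$, so we return $x_{s,\beta}(\epsilon)$ and $y_s(\epsilon)$. Each behavioral probability is a ratio of two of their entries, and its limit is read off from the lowest-order terms.
\end{proof}

The passage from $T_f$ to $T^*$ reflects a real cost, since trembles make exclusive parts of the tree matter at the same time.

\begin{observation}\label{obs:trembles}
There is a class of SEFGs in which $V_m(T_f)\le|T_f|$, and yet computing a limit point of SEs of $\Gamma(\epsilon)$ for $\xi_i(\epsilon,\sigma)=\epsilon^{|\sigma|}$ is $\mathsf{NP}$-hard.
\end{observation}

Theorem~\ref{thm:vertices} also applies without commitment. The \emph{reduced normal form}~\cite{KM86} is obtained by deleting pure strategies that are payoff-equivalent to mixtures of the remaining ones. Part (ii) below extends the low-rank algorithm for bimatrix games of Lipton, Markakis, and Mehta~\cite{LMM03} to game trees.

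\begin{corollary}\label{cor:nash}
Let $r\ge1$.
\begin{enumerate}[(i)]
\item If $\rank U_\ell+\rank U_f\le r$, the reduced normal form of $\Gamma$ can be computed in time $|\Gamma|^{O(r)}$.
\item If either payoff matrix has rank at most $r$, an exact Nash equilibrium of $\Gamma$ can be computed in time $|\Gamma|^{O(r^2)}$.
\end{enumerate}
\end{corollary}

\section{Every Pair of Decision Trees Encodes Subset Sum}\label{sec:hard}

We now prove Theorem~\ref{thm:main}(ii). The leader will divide a budget $W$ among real variables. Each variable belongs to a group of items, and the follower's best response rounds it down to a subset sum of that group. The leader earns the total of the rounded values. Grouping items is familiar from the lower bound for $k$-\textsc{Sum}~\cite{PW10}. The difficulty here is to find room for enough items in an \emph{arbitrary} tree.

Fix $\eta=1/(2m)$, and work in the binary form of $T_f$. A \emph{labeling} in variables $z\in\R^j$ attaches to each node a \emph{payoff} that is affine in $z$, a nonnegative integer \emph{reward}, and possibly a \emph{flag}. Unspecified payoffs and rewards are zero. Let $G$ be a set of pairwise parallel nodes. A \emph{plan from $G$} activates all of $G$ and continues downward by the usual rules. Its payoff and its reward are the sums over its active nodes. It is \emph{optimal} at $z$ if it maximizes the payoff, and it \emph{fails} if it activates a flagged node.

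\begin{definition}\label{def:cap}
The set $G$ has \emph{capacity $(j,b)$} if, for every list $w$ of at most $b$ positive integers and every $Z\ge\sum_iw_i$, the nodes at or beneath $G$ have a labeling in $j'\le j$ variables such that:
\begin{enumerate}[(a)]
\item whenever $\|z\|_1\le Z$, every optimal plan from $G$ either fails or has as its reward a subset sum $a$ of $w$ with $a\le\sum_iz_i+j'\eta$;
\item for every subset sum $a$ of $w$, there is $z\ge0$ with $\sum_iz_i=a$ at which every optimal plan from $G$ has reward $a$ and does not fail.
\end{enumerate}
\end{definition}

The empty list needs no labels and no variables, so every set has capacity $(0,0)$. By (b), a nonempty list needs at least one variable. Its labeling can then be rewritten with any larger number of variables, by substituting a sum of new variables for an old one. We may also scale all payoffs by a positive constant. We call a labeling \emph{small} if the absolute values of all its payoffs add up to less than $\eta/4$ whenever $\|z\|_1\le Z$.

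\begin{lemma}\label{lem:rules}
Capacity satisfies the following rules.
\begin{enumerate}[(R1)]
\item If $G$ has capacity $(j,b)$, then so does every common ancestor of its members.
\item If $G_1,G_2$ are disjoint, have capacities $(j_1,b_1),(j_2,b_2)$, and have a pairwise parallel union, then the union has capacity $(j_1+j_2,b_1+b_2)$.
\item A set of $2^s$ pairwise parallel choice nodes has capacity $(1,s)$.
\item If $g$ has $2^s+1$ pairwise exclusive descendants, each of capacity $(j,b)$, then $g$ has capacity $(j+1,b+s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (R1), make the labeling small and add $1$ to the payoff of each member of $G$. Every optimal plan from the ancestor then activates all of $G$ and is optimal from $G$. For (R2), split the list and use separate variables for the two parts.

For (R3), let $0=a_1<\dots<a_q$ be the subset sums, where $q\le2^s$, and put $a_0=0$. For $t\le q$, give the left child of the $t$-th node the payoff $z-a_t+\eta/2$ and the reward $a_t-a_{t-1}$. Flag the right child of the first node. These payoffs strictly decrease in $t$. So, among the first $q$ nodes, an optimal plan goes left exactly on an initial segment $1,\dots,t$. If $t=0$, it fails. Otherwise its reward is $a_t\le z+\eta/2$. At $z=a_t$, the segment is exactly $1,\dots,t$.

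For (R4), split the list into a first part of at most $s$ items and a second part of at most $b$ items. Let $0=a_1<\dots<a_q$ be the subset sums of the first part, and take descendants $g_0,\dots,g_q$ from the given family. At each of $g_1,\dots,g_q$, install a small labeling for the second part. By the remarks after Definition~\ref{def:cap}, all of them can use the same vector $z$ of $j'\le j$ variables. Flag $g_0$. With a new variable $z_0$, add to $g_t$ the payoff $1+\psi_t$, where
\[
\psi_t=\sum_{i=1}^t(z_0-a_i+\eta/2),\qquad\psi_0=0.
\]
For $t\ge1$, also add the reward $a_t$ to $g_t$.

A plan through $g_0$ has payoff $1$, and a plan that avoids every $g_t$ has payoff $0$. So an optimal plan activates exactly one $g_t$, and it is optimal from $g_t$. If $t=0$, it fails. If $t\ge1$, smallness gives $\psi_t-\psi_{t-1}>-\eta/2$, that is, $a_t<z_0+\eta$. Adding property (a) at $g_t$ gives property (a) at $g$.

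For (b), write $a=a_t+a'$ with $a'$ a subset sum of the second part. Take $z_0=a_t$, and take $z$ from property (b) for $a'$ at $g_t$. The increments $\psi_i-\psi_{i-1}$ are at least $\eta/2$ for $i\le t$ and at most $-\eta/2$ for $i>t$. Since $\|z\|_1\le Z$, smallness forces every optimal plan through $g_t$. Such a plan has reward $a$ and does not fail.
\end{proof}

The next lemma shows that these rules recover a constant fraction of $\log V_d$. If the compatible sets are numerous because many choices are parallel, (R3) suffices. Otherwise they are numerous because of exclusive alternatives, and we use (R4).

\begin{lemma}\label{lem:cap}
For $1\le d\le m$, the root has capacity $(2d-1,b)$ for some $b$ with $\log V_d(T_f)\le79b+7$. The labelings can be constructed in polynomial time.
\end{lemma}

\begin{proof}
Let $h$ be the largest size of a compatible set. Put $\kappa=\min(d,h)$ and $H=\sum_{i\le d}\binom hi$, so that $2^\kappa\le H\le(3h/\kappa)^\kappa$.

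\emph{Parallel choices.} The parents of the leaves in a compatible set of size $h$ are $h$ pairwise parallel choice nodes. If $h\ge2$, let $j=\min(d,\lfloor h/2\rfloor)$ and $s=\lfloor\log(h/j)\rfloor\ge1$. Form $j$ groups of $2^s$ of these nodes. By (R3), (R2), and (R1), the root has capacity $(j,b_1)$ with $b_1=js$. Since $j\le\kappa\le3j$,
\[
\log H\le3j\log(3h/j)\le3j(s+1+\log3)\le11b_1.
\]
If $h=1$, then $H=2$ and we put $b_1=0$. In both cases $\log H\le11b_1+1$.

\emph{Exclusive alternatives.} Let $h(g)$ be the largest size of a compatible set beneath $g$. This number is additive at sum nodes and is the maximum over the two children at choice nodes. Give each node $g$ a set of $h(g)$ colors, from the root down: a sum node divides its colors between its children, and a choice node passes a subset to each child. Each leaf gets one color, and parallel leaves get different colors. By the pigeonhole principle, some set $J^*$ of at most $\kappa$ colors is the color set of $K^*\ge V_d(T_f)/H$ compatible sets.

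We claim the following. If $J$ is a set of $j\ge1$ colors, and $K\ge1$ compatible sets beneath $g$ have color set $J$, then $g$ has capacity $(2j-1,b)$ for some $b$ with
\begin{equation}\label{eq:claim}
2b\ge\log K-3(2j-1).
\end{equation}

We use induction on $j$. Group the $K$ sets by their lowest common ancestors $g_1,g_2,\dots$, with group sizes $K_1\ge K_2\ge\cdots$. If $j=1$, each $g_i$ is a leaf. If $j\ge2$, each $g_i$ is a sum node that divides $J$ into two nonempty parts, so none of its proper descendants has all the colors of $J$. In both cases no $g_i$ is an ancestor of another. No two are parallel either, since both have a leaf of the same color at or beneath them. Hence they are pairwise exclusive.

Each $g_i$ has capacity $(2j-2,c_i)$ for some $c_i$ with $2c_i\ge\log K_i-3(2j-2)$. For $j=1$, this holds with $K_i=1$ and $c_i=0$. For $j\ge2$, the number $K_i$ is the product of the counts for the two parts of $J$ at the two children, and we apply the induction hypothesis, (R2), and (R1).

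Because $\sum_i1/i^2<2$, some $i$ satisfies $i^2K_i\ge K/2$. If $i\le2$, then $\log K_i\ge\log K-3$, and (R1) gives~\eqref{eq:claim}. If $i\ge3$, let $s=\lceil\log i\rceil-1$, so that $2^s+1\le i$. Then (R4) gives capacity $(2j-1,b)$ with $b=s+\min_{t\le i}c_t$, and
\[
2b\ge2\log i-2+\log K_i-3(2j-2)\ge\log K-3(2j-1).
\]
This proves the claim.

Apply the claim to $J^*$ at the root, and call the resulting number $b_2$. If $J^*$ is empty, then $K^*=1$ and we put $b_2=0$. With $b=\max(b_1,b_2)$,
\[
\log V_d(T_f)\le\log H+\log K^*\le\log H+6\kappa+2b_2\le7\log H+2b_2\le79b+7.
\]

\emph{Running time.} The construction for $b_1$ is direct. For $b_2$, we need not find $J^*$. For each node $g$ and each $j\le2d-1$, we compute from the leaves up the largest $b$ that can be derived from $(0,0)$ using (R1), (R2) on the two children of a sum node, and (R4). To test (R4), we need a largest pairwise exclusive family among the proper descendants known to have a given capacity. Its size is found in one pass: add at choice nodes, take the maximum at sum nodes, and allow an eligible node to stand alone.

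The resulting derivation has polynomial size, because its branches lie in disjoint subtrees. Each step adds numbers of polynomial length and rescales by a factor of polynomial length. So the final labels have polynomial length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We may assume that the list $w$ is nonempty. Take $d=\lceil m/2\rceil$. By Lemma~\ref{lem:cap} and~\eqref{eq:V}, the root has capacity $(m,b)$ with
\[
\log V_m(T_f)\le2(79b+7)\le160(b+1).
\]
So $w$ has at most $b$ items.

Choose affinely independent rational points $x^1,\dots,x^m\in R_\ell$. By interpolation, find an affine map $z:R_\ell\to\R^m$ such that $z(x^i)$ is $W$ times the $i$-th unit vector and $\sum_iz_i(x)=W$ for all $x$. Its image contains every nonnegative vector with sum $W$. Let $Z$ bound both $\sum_iw_i$ and $\|z(x)\|_1$ on $R_\ell$. Take a labeling of the tree for $w$ and $Z$ in exactly $m$ variables.

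For a plan $y$, let $u_f(x,y)$ be its payoff at $z(x)$. Let $u_\ell(x,y)$ be its reward minus $\Lambda$ times its number of active flagged nodes, where $\Lambda$ is the total of all rewards in the tree. Both functions extend to functions that are affine in $x$ and in $y$ separately. They are therefore bilinear forms in the terminal coordinates.

To realize them, let the leader walk down $T_\ell$, with chance choosing uniformly among the child information sets of each sequence. Then let the follower do the same in $T_f$ without observing her walk. This game has perfect recall and the required decision trees. Its terminal nodes are the pairs of terminal sequences. At each of them, pay the coefficient of the bilinear form divided by the product of the chance probabilities on the path.

Best responses are mixtures of optimal plans. A failing plan gives the leader at most $0$. By (a), any other optimal plan gives her a subset sum that is at most $W+m\eta=W+\frac12$. So she never gets more than $W$, and she gets at most $W-1$ if the instance is unsolvable. If it is solvable, (b) provides a commitment against which \emph{every} best response gives her $W$. Every SE then gives her $W$.
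\end{proof}

\begin{remark}
Lemma~\ref{lem:cap} also shows, with no complexity assumption, that Theorem~\ref{thm:vertices} is tight up to a polynomial for every tree. Take $w=(1,2,\dots,2^{b-1})$, and map each plan to the at most $2d$ coefficients of its payoff. By (b), the $2^b$ subset sums select pairwise disjoint faces of the image. The image therefore has at least $2^b\ge\frac12V_{2d}(T_f)^{1/160}$ vertices.
\end{remark}

\section{Conclusions and Future Research}

For any two decision trees, the worst-case cost of optimal commitment is polynomially related to $V_m(T_f)$, up to polynomial factors in the input length and assuming nonuniform ETH for the lower bound. A follower may thus have exponentially many plans and still be tractable, because only polynomially many are needed to answer a leader with few degrees of freedom. The same fact gives exact limits of perturbed equilibria, reduced normal forms, and Nash equilibria in polynomial time for bounded rank.

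The classification has limits. It considers all games with given decision trees, and its hardness part uses chance moves and payoffs written in binary. Restrictions on how the two trees are interleaved, such as perfect information without chance~\cite{LC10}, give further tractable cases, and a classification at that level remains open. We also have no dichotomy for limits of perturbed equilibria. Observation~\ref{obs:trembles} shows that its boundary would be different unless $\mathsf P=\mathsf{NP}$. Finally, we have not optimized the exponents. Does a $d$-dimensional image of a tree with $n$ leaves always have $O(n^{d-1})$ vertices for fixed $d$, as Minkowski sums do~\cite{W12}?

\section*{Appendix}
\subsection*{Omitted Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:pert}]
A vector $y$ lies in $R_f(\epsilon)$ exactly when $\rho=y-\xi_f(\epsilon)$ satisfies $\rho\ge0$, $\rho(\emptyset)=0$, and
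\begin{equation}\label{eq:flow}
\sum_{a\in A(J)}\rho(\sigma(J)a)-\rho(\sigma(J))=\omega_J(\epsilon)\qquad\text{for all }J\in\mathcal I_f.
\end{equation}
For a vector in $P_I$, the left side of~\eqref{eq:flow} is $1$ if $J=I$ and $0$ otherwise. So every vector in $\sum_I\omega_IP_I$ satisfies these conditions.

Conversely, let $\rho$ satisfy them. At each $J$, play action $a$ with probability
\[
\theta_{J,a}=\frac{\rho(\sigma(J)a)}{\rho(\sigma(J))+\omega_J}.
\]
Let $p_I\in P_I$ be the realization plan of this behavior from $I$. Both $\rho$ and $\sum_I\omega_Ip_I$ vanish at the empty sequence and obey the recursion $\rho(\sigma(J)a)=\theta_{J,a}(\rho(\sigma(J))+\omega_J)$. Hence they are equal.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:trembles}]
Take a \textsc{Subset Sum} instance $w_1,\dots,w_b,W$ with $b\ge2$. The leader has $b$ actions, with probabilities $x_i$. Without seeing her action, the follower either exits or names an item $i$, which he then accepts or rejects. Exiting pays him $W+1$ and pays her $0$. Rejecting pays both $0$. Accepting pays her $w_i$ and pays him $Wx_i-w_i+1/(2b)$ in expectation. His tree has $2b+1$ pairwise exclusive leaves, so $V_m(T_f)=2b+2\le|T_f|$.

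In a best response in $\Gamma(\epsilon)$, he names each item with probability exactly $\epsilon$. He names and accepts item $i$ with probability $\epsilon^2+\alpha_i(\epsilon-2\epsilon^2)$ for some $\alpha_i\in[0,1]$. The leader's payoff is an increasing affine function of $\sum_iw_i\alpha_i$. Moreover, $\alpha_i>0$ requires $Wx_i\ge w_i-1/(2b)$, and strict inequality forces $\alpha_i=1$.

The items with $\alpha_i>0$ thus have total weight at most $W$, and at most $W-1$ if the instance is unsolvable. If it is solvable and $\epsilon$ is small, the leader can make the inequality strict for all items of a solution. Every SE then has $\sum_iw_i\alpha_i=W$. The behavioral probability of accepting $i$ differs from $\alpha_i$ by at most $\epsilon$, so any limit point decides the instance.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nash}]
For (i), apply Theorem~\ref{thm:vertices} to $y\mapsto(U_\ell y,U_fy)$ and to $x\mapsto(U_\ell^Tx,U_f^Tx)$. Every plan is payoff-equivalent to a mixture of listed plans. Any remaining redundant rows and columns are removed by linear programming.

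For (ii), assume by symmetry that $\rank U_f\le r$, and let $L$ be the list for $y\mapsto U_fy$. Restrict the follower to mixtures of $L$, and add a bonus $\delta_y$ to his payoff from $y\in L$. Any $r+2$ of the vectors $U_fy$ are affinely dependent. So, for generic bonuses, at most $r+1$ plans are best responses to any $x$.

Take equilibria of these games as generic bonuses tend to zero, and pass to a convergent subsequence on which the follower's support $S$ is constant. Since $L$ contains a best response to every $x$, the limit $(x^*,y^*)$ is a Nash equilibrium of $\Gamma$. Here $|S|\le r+1$, $y^*\in\conv S$, and every member of $S$ is a best response to $x^*$.

Now list the leader's plans for the map $x\mapsto(U_f^Tx,(x^TU_\ell y)_{y\in S})$, which has rank at most $2r+1$. By Carath\'eodory's theorem, $x^*$ has the same image as a positive mixture of a set $S'$ of at most $2r+2$ listed plans. Every member of $S'$ is a best response to $y^*$, and every member of $S$ is a best response to this mixture. For fixed $S$ and $S'$, these conditions are linear in the mixing weights and can be checked against the two lists. Every solution is a Nash equilibrium. It therefore suffices to try all $|\Gamma|^{O(r^2)}$ pairs $(S,S')$.
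\end{proof}

\end{document}
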